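\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=27truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\Res}{Res}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LS}{\F_q((T^{-1}))}
\newcommand{\nm}[1]{\lVert#1\rVert}

\title[Mahler's classification of $p$-adic powers]{Mahler's classification of $p$-adic powers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mend\`es France and van der Poorten proved a Gelfond--Schneider theorem for Laurent series over a finite field of characteristic $p$: if $u\neq 1$ is an algebraic one-unit and $\lambda$ is an irrational $p$-adic integer, then $u^\lambda$ is transcendental.
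We determine the Mahler class of $u^\lambda$ in terms of the digits of $\lambda$, and we compute all Mahler and Koksma exponents of $(1+T^{-1})^\lambda$ exactly.
It turns out that some $u^\lambda$ is an $S$-number if and only if the $p$-adic Littlewood conjecture for real numbers is false.
For algebraic exponents, we also prove a measure of algebraic independence which is optimal up to an $\varepsilon$ in the exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Mahler \cite{Mahler32} sorted the transcendental real numbers into $S$-, $T$- and $U$-numbers, according to how small integer polynomials can be at them; see \cite{Bugeaud04}.
A number which arises naturally is expected to be an $S$-number (see \cite[Section 5]{AF26}), and this is known for $e$.
For the Gelfond--Schneider numbers, such as $2^{\sqrt 2}$, the class is unknown.
It is also unknown whether they have a transcendence measure close to the limit set by Dirichlet's box principle.

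Let $q$ be a power of a prime $p$.
Bundschuh \cite{Bundschuh78} carried the classification over to the field $\LS$, where $\F_q[T]$ plays the role of $\Z$ and \textit{algebraic} means algebraic over $\F_q(T)$.
The first $T$-numbers in this field were constructed by Ooto \cite{Ooto19}, who gave upper and lower bounds for their exponents.

The Gelfond--Schneider numbers have a counterpart in $\LS$.
A \textit{one-unit} is an element $u$ of $1+T^{-1}\F_q[[T^{-1}]]$.
It can be raised to any power $\lambda\in\Z_p$ by the formula
\[
u^\lambda=\sum_{i=0}^{\infty}\binom{\lambda}{i}(u-1)^i .
\]
Assume that $u\neq 1$ is algebraic.
Mend\`es France and van der Poorten \cite{MvdP86} showed that $u^\lambda$ is transcendental whenever $\lambda$ is irrational.
More generally, $u^{\lambda_1},\ldots,u^{\lambda_m}$ are algebraically independent whenever $1,\lambda_1,\ldots,\lambda_m$ are linearly independent over $\Q$; see \cite{AMvdP88} and also \cite{Sinnott84}.
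For rational $\lambda$, approximation of such powers by rational functions was studied by Osgood \cite{Osgood75} and de Mathan \cite{deMathan92}.
To our knowledge, the class of $u^\lambda$ for irrational $\lambda$ has not been determined, apart from the evident case where $\lambda$ is so well approximated that $u^\lambda$ is a $U$-number.

We give a criterion which covers every $u$ and every $\lambda$.
Write $\lambda=\sum_{k\geq 0}a_kp^k$ with digits $a_k\in\{0,\ldots,p-1\}$.
Reading the first $k$ digits backwards gives a point
\[
\theta_k(\lambda):=\frac{a_{k-1}}{p}+\frac{a_{k-2}}{p^2}+\cdots+\frac{a_0}{p^k}\in\R/\Z .
\]
Let $\Omega(\lambda)\subset\R/\Z$ be the set of limits of subsequences of $(\theta_k(\lambda))_{k\geq 1}$, and let $\nm{\cdot}$ be the distance to the nearest integer.

\begin{thm}\label{thm:intro}
Let $u\neq 1$ be an algebraic one-unit and let $\lambda\in\Z_p$ be irrational.
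Then $u^\lambda$ is
\begin{enumerate}
\item a $U$-number if $\Omega(\lambda)$ contains a rational point,
\item an $S$-number if $\inf\{j\nm{j\theta}\mid j\geq 1,\ \theta\in\Omega(\lambda)\}>0$,
\item a $T$-number in all other cases.
\end{enumerate}
\end{thm}

For instance, let $a_k\in\{0,1\}$ be the parity of the exponent of $2$ in $k+1$.
Then $(1+T^{-1})^\lambda$ is a $T$-number in every characteristic.

The second case is tied to a problem about real numbers.
The \textit{$p$-adic Littlewood conjecture} of de Mathan and Teuli\'e \cite{dMT04} asserts that
\begin{equation}\label{eq:PLC}
\inf_{j\geq 1}\ j\,|j|_p\,\nm{j\theta}=0
\end{equation}
for every $\theta\in\R$.
It is open, although its function field analogue is false in odd characteristic \cite{LS26}.
We show that the second case occurs if and only if the conjecture fails.
We do not decide the conjecture, so we leave open whether this case occurs.
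Unconditionally, we show that it concerns at most a set of $\lambda$ of Hausdorff dimension zero.
Thus $p$-adic powers do not behave as their real counterparts are expected to.

The Frobenius map makes $u^{b/j}$ a very good algebraic approximation to $u^\lambda$ when $b/j$ is $p$-adically close to $\lambda$.
The main work is to prove that, for $u=1+T^{-1}$, no approximation of the same degree has a better exponent.
This follows from a sharp bound for the order of vanishing of a linear combination of powers of $u$, which we prove one $p$-adic digit at a time.

Section \ref{sec:main} contains the definitions and the exact formulas for the exponents.
The bound for the order of vanishing and the other lemmas are in Section \ref{sec:pre}, and the theorems are proved in Section \ref{sec:proof}.
Appendix \ref{sec:app} reduces a general $u$ to $1+T^{-1}$.

\section{Notation and main results}\label{sec:main}

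Let $v$ be the valuation of $\LS$ with $v(T^{-1})=1$, and put $|\xi|:=q^{-v(\xi)}$.
We write $|\cdot|_\infty$ and $|\cdot|_p$ for the usual absolute values of $\R$ and $\Q_p$.
Let $P$ be a nonzero polynomial in one or several variables with coefficients in $\F_q[T]$.
Its total degree in these variables is written $\deg P$, and we put
\[
H(P):=q^{\deg_TP},\qquad h(P):=1+\deg_TP .
\]
For an algebraic $\alpha$, the height $H(\alpha)$ is that of its primitive minimal polynomial over $\F_q[T]$.

Let $\xi\in\LS$ and $n\geq 1$.
\textit{Mahler's exponent} $w_n(\xi)$ is the supremum of those $w$ for which infinitely many $P\in(\F_q[T])[X]$ with $\deg P\leq n$ satisfy $0<|P(\xi)|\leq H(P)^{-w}$.
\textit{Koksma's exponent} $w_n^*(\xi)$ is the supremum of those $w$ for which infinitely many algebraic $\alpha$ of degree at most $n$ satisfy $0<|\xi-\alpha|\leq H(\alpha)^{-w-1}$.
Evaluating the minimal polynomial of $\alpha$ at $\xi$ shows that $w_n^*(\xi)\leq w_n(\xi)$.

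The $A$-numbers are exactly the algebraic Laurent series \cite[Proposition A.3]{Ooto19}.
A transcendental $\xi$ is an \textit{$S$-number} if the sequence $(w_n(\xi)/n)_{n\geq 1}$ is bounded, a \textit{$U$-number} if one of its terms is infinite, and a \textit{$T$-number} otherwise.

For $\xi_0,\ldots,\xi_n\in\LS$, let $w(\xi_0,\ldots,\xi_n)$ be the supremum of those $w$ for which
\[
0<|A_0\xi_0+\cdots+A_n\xi_n|\leq\bigl(\max_i|A_i|\bigr)^{-w}
\]
has infinitely many solutions in $\F_q[T]^{n+1}$.
Thus $w_n(\xi)=w(1,\xi,\ldots,\xi^n)$.

Throughout the paper we put
\[
z:=T^{-1},\qquad x:=1+z,\qquad \delta(\lambda):=\liminf_{k\to\infty}\nm{\theta_k(\lambda)}\quad(\lambda\in\Z_p),
\]
and we read $1/0$ as $+\infty$.
Our main result gives the exponent of an arbitrary linear form in powers of $x$.

\begin{thm}\label{thm:linear}
Let $n\geq 1$, and let $\lambda_0,\ldots,\lambda_n\in\Z_p$ be pairwise incongruent modulo $\Z$.
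Then $x^{\lambda_0},\ldots,x^{\lambda_n}$ are linearly independent over $\F_q(T)$, and
\[
w(x^{\lambda_0},\ldots,x^{\lambda_n})=\max_{i\neq j}\frac{1}{\delta(\lambda_i-\lambda_j)}-1 .
\]
\end{thm}

It yields all exponents of a single power.

\begin{thm}\label{thm:exponents}
Let $n\geq 1$ and $\lambda\in\Z_p$, and assume that $j\lambda\notin\Z$ for $1\leq j\leq n$.
Then
\[
w_n(x^\lambda)=w_n^*(x^\lambda)=\max_{1\leq j\leq n}\ \max_{\theta\in\Omega(\lambda)}\frac{1}{\nm{j\theta}}-1 .
\]
\end{thm}

\begin{ex}
Let $\lambda=a/d$ be in lowest terms, with $d\geq 2$ prime to $p$.
Then $\Omega(\lambda)$ consists of the points $-ap^i/d$ with $i\geq 0$.
Hence, for $1\leq n<d$, the algebraic series $\alpha=(1+T^{-1})^{a/d}$ satisfies
\[
w_n(\alpha)=w_n^*(\alpha)=\max_{1\leq j\leq n}\ \max_{i\geq 0}\ \nm{jap^i/d}^{-1}-1 .
\]
\end{ex}

We next describe how often each class occurs.
Hausdorff dimension in $\Z_p$ refers to the $p$-adic metric.

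\begin{thm}\label{thm:PLC}
Let $u\neq 1$ be an algebraic one-unit.
\begin{enumerate}
\item There is a $\lambda\in\Z_p$ such that $u^\lambda$ is an $S$-number if and only if \eqref{eq:PLC} fails for some real number $\theta$.
\item The set of $\lambda\in\Z_p$ for which $u^\lambda$ is an $S$-number has Hausdorff dimension $0$.
\item The set of $\lambda\in\Z_p$ for which $u^\lambda$ is a $T$-number has Hausdorff dimension $1$.
\item For Haar almost all $\lambda\in\Z_p$, the series $u^\lambda$ is a $U$-number.
\end{enumerate}
\end{thm}

For algebraic exponents we have a lower bound which is uniform in the degree.

\begin{thm}\label{thm:measure}
Let $u\neq 1$ be an algebraic one-unit.
Let $\lambda_1,\ldots,\lambda_m\in\Z_p$ be algebraic over $\Q$, with $1,\lambda_1,\ldots,\lambda_m$ linearly independent over $\Q$.
For every $\varepsilon>0$ there is a $C>0$ such that
\[
\log_q|P(u^{\lambda_1},\ldots,u^{\lambda_m})|\geq-C\bigl(n^mh(P)\bigr)^{1+\varepsilon}
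\]
for all $n\geq 1$ and all nonzero $P\in(\F_q[T])[X_1,\ldots,X_m]$ with $\deg P\leq n$.
\end{thm}

Counting coefficients shows that, for all $n,h\geq 1$, some nonzero $P$ with $\deg P\leq n$ and $h(P)\leq h$ makes the left-hand side at most $-\bigl(\binom{n+m}{m}-1\bigr)h$.
So the exponent $1+\varepsilon$ cannot be replaced by a number less than $1$.

Theorem \ref{thm:measure} does not give the class of $u^\lambda$ for algebraic $\lambda$.

\begin{prob}\label{prob}
Is $u^\lambda$ a $U$-number for every algebraic one-unit $u\neq 1$ and every irrational algebraic $\lambda\in\Z_p$?
\end{prob}

Theorem \ref{thm:intro} turns Problem \ref{prob} into a question on digits.
The answer is yes if, as is generally expected, the expansion of every such $\lambda$ contains arbitrarily long blocks of zeros.

\section{Preliminaries}\label{sec:pre}

The point $\theta_k(\lambda)$ is the class of $b/p^k$, where $b$ is any integer congruent to $\lambda$ modulo $p^k$.
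The first lemma follows at once from this description.

\begin{lem}\label{lem:theta}
Each $\theta_k\colon\Z_p\to\R/\Z$ is a homomorphism, $p\theta_{k+1}=\theta_k$, and
\[
p^k\nm{\theta_k(\lambda)}=\min\{|b|_\infty\mid b\in\Z,\ b\equiv\lambda\bmod p^k\}.
\]
The set $\Omega(\lambda)$ is nonempty, compact and stable under multiplication by $p$.
Moreover, $\delta(p\lambda)=\delta(\lambda)$, and $\delta(j\lambda)=\min_{\theta\in\Omega(\lambda)}\nm{j\theta}$ for all $j\in\Z$.
If $\lambda$ is rational, then so is every point of $\Omega(\lambda)$.
\end{lem}

\begin{lem}\label{lem:periodic}
If $\Omega(\lambda)$ contains a rational point, then for some $m\geq 1$ the digit sequence of $\lambda$ contains arbitrarily long blocks of period $m$.
\end{lem}

\begin{proof}
Multiplying by a power of $p$, we find a point $\theta\in\Omega(\lambda)$ with $(p^m-1)\theta=0$ for some $m\geq 1$.
If $\theta\neq 0$, then it has a unique expansion in base $p$, which has period $m$, and points close to $\theta$ share many initial digits with it.
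If $\theta=0$, then points close to $\theta$ begin with many digits $0$ or with many digits $p-1$.
\end{proof}

Since $x^{p^k}=1+z^{p^k}$, we have
\begin{equation}\label{eq:frob}
v(x^\mu-1)=|\mu|_p^{-1}\qquad(\mu\in\Z_p\setminus\{0\}).
\end{equation}
In particular, the image of $x^s$ in $R_k:=\F_q[[z]]/(z^{p^k})$ depends only on $s$ modulo $p^k$.
For a nonzero $F\in R_k$, the valuation $v(F)<p^k$ is well defined.
The next lemma is a standard tool in Iwasawa theory; compare \cite{Sinnott84,Angles08}.

\begin{lem}\label{lem:basis}
The elements $x^s$ with $s\in\Z/p^k\Z$ form an $\F_q$-basis of $R_k$.
Hence, if $s_1,\ldots,s_N\in\Z_p$ are distinct modulo $p^k$, every nontrivial $\F_q$-linear combination of $x^{s_1},\ldots,x^{s_N}$ has valuation less than $p^k$.
\end{lem}

\begin{proof}
For $0\leq s<p^k$, the power $x^s$ is a monic polynomial of degree $s$ in $z$.
\end{proof}

\begin{lem}\label{lem:terms}
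Let $G\in\F_q[Y]$ be nonzero of degree less than $p$.
If $(Y-1)^e$ divides $G$, then $G$ has at least $e+1$ nonzero coefficients.
\end{lem}

\begin{proof}
Write $G=\sum_tc_tY^t$.
Applying $(Y\,d/dY)^i$ and putting $Y=1$ gives $\sum_tc_tt^i=0$ for $0\leq i<e$.
The exponents $t$ are distinct modulo $p$.
By the Vandermonde determinant, this system has no nonzero solution with at most $e$ nonzero entries.
\end{proof}

We now prove the key estimate.
Lemma \ref{lem:basis} alone would give it with $ph/\eta$ in place of $h/\eta$.
The induction which removes the factor $p$ is modelled on the combinatorial description of the lexicographic standard monomials of a finite point set, due to Cerlienco and Mureddu \cite{CM95}.
The case $n=1$ is closely related to Han's theorem on syzygy gaps; see \cite{Monsky06}.

\begin{lem}\label{lem:zero}
Let $\lambda_0,\ldots,\lambda_n\in\Z_p$, $0<\eta\leq 1$ and $k_0\geq 1$.
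Assume that
\[
\nm{\theta_k(\lambda_i-\lambda_j)}\geq\eta\qquad\text{for all }k\geq k_0\text{ and }i\neq j .
\]
For $h\in\R$, let $V_k(h)\subset R_k$ be the $\F_q$-span of the $x^{\lambda_i+a}$ with $0\leq i\leq n$ and $a\in\Z$, $0\leq a\leq h$.
Then, for all $k\geq k_0$ and $h\in\R$, every nonzero $F\in V_k(h)$ satisfies
\[
v(F)<\frac{h}{\eta}+p^{k_0}.
\]
\end{lem}

\begin{proof}
We use induction on $k$, for all $h$ at once.
If $h<0$, then $V_k(h)=0$.
If $h\geq 0$ and $k=k_0$, then $v(F)<p^{k_0}$, as required.

Assume the claim for some $k\geq k_0$, and put $Q:=p^k$.
Let $F\in V_{k+1}(h)$ be nonzero.
By Lemma \ref{lem:basis}, we can write $F$ uniquely as
\[
F=\sum_{r=0}^{Q-1}x^rG_r(x^Q),\qquad G_r\in\F_q[Y],\quad\deg G_r<p .
\]
The monomial $Y^t$ can occur in $G_r$ only if $r+tQ\equiv\lambda_i+a\bmod pQ$ for some pair $(i,a)$ with $0\leq a\leq h$.

Let $e$ be the largest integer such that $(Y-1)^e$ divides every $G_r$.
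Then $e\leq p-1$.
Let $g_r\in\F_q$ be the value of $G_r/(Y-1)^e$ at $Y=1$, and put
\[
F':=\sum_{r=0}^{Q-1}g_rx^r .
\]
Some $g_r$ is nonzero, so $v(F')<Q$ by Lemma \ref{lem:basis}.
Since $x^Q-1=z^Q$, we have $F\equiv z^{eQ}F'\bmod z^{(e+1)Q}$.
Therefore
\begin{equation}\label{eq:step}
v(F)=eQ+v(F').
\end{equation}

We claim that the image of $F'$ in $R_k$ lies in $V_k(h-e\eta Q)$.
Suppose that $g_r\neq 0$.
By Lemma \ref{lem:terms}, at least $e+1$ monomials occur in $G_r$.
Hence there are $e+1$ distinct pairs $(i,a)$ with $0\leq a\leq h$ and $\lambda_i+a\equiv r\bmod Q$.
Let $(i,a)$ and $(j,a')$ be two of them.
If $i=j$, then $|a-a'|_\infty\geq Q\geq\eta Q$.
If $i\neq j$, then $a'-a\equiv\lambda_i-\lambda_j\bmod Q$, and Lemma \ref{lem:theta} gives $|a-a'|_\infty\geq\eta Q$ again.
So the smallest of these $e+1$ integers $a$ is at most $h-e\eta Q$.
This shows that $x^r\in V_k(h-e\eta Q)$, and the claim follows.

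The induction hypothesis now gives $v(F')<h/\eta-eQ+p^{k_0}$, and we conclude by \eqref{eq:step}.
\end{proof}

For Theorem \ref{thm:measure}, we need a standard consequence of Schlickewei's $p$-adic Subspace Theorem \cite{Schlickewei77}.
We use the following case of that theorem.
Let $m\geq 1$ and $\varepsilon>0$, and let $L_0,\ldots,L_m$ be linearly independent linear forms in $m+1$ variables with algebraic coefficients in $\Q_p$.
Then the nonzero vectors $\mathbf b\in\Z^{m+1}$ with
\[
\prod_{i=0}^{m}|b_i|_\infty|L_i(\mathbf b)|_p<\bigl(\max_i|b_i|_\infty\bigr)^{-\varepsilon}
\]
lie in finitely many hyperplanes of $\Q^{m+1}$.

\begin{lem}\label{lem:subspace}
Let $\mu_0,\ldots,\mu_m\in\Q_p$ be algebraic and linearly independent over $\Q$, and let $\varepsilon>0$.
There is a $c>0$ such that, for all nonzero $\mathbf b\in\Z^{m+1}$,
\[
|b_0\mu_0+\cdots+b_m\mu_m|_p\geq c\prod_{i=0}^{m}\max(1,|b_i|_\infty)^{-1-\varepsilon}.
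\]
\end{lem}

\begin{proof}
The case $m=0$ is clear, and we use induction on $m$.
Take $L_0(\mathbf b)=\sum_ib_i\mu_i$ and $L_i(\mathbf b)=b_i$ for $i\geq 1$.
As $|b_i|_p\leq 1$, the Subspace Theorem gives the inequality outside finitely many rational hyperplanes.
On each of these, one coordinate is a rational linear combination of the others.
Then $L_0$ becomes a form in the other $m$ coordinates, whose coefficients are algebraic and linearly independent over $\Q$.
The induction hypothesis applies to this form.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Put $\delta:=\min_{i\neq j}\delta(\lambda_i-\lambda_j)$.
Let $A_0,\ldots,A_n\in\F_q[T]$ be not all zero, and let $h$ be their largest degree.
Put $L:=\sum_iA_ix^{\lambda_i}$.
Each $z^hA_i$ is a polynomial of degree at most $h$ in $z$, and hence in $x$.
Thus
\begin{equation}\label{eq:expand}
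z^hL=\sum_{i=0}^{n}\sum_{a=0}^{h}c_{i,a}\,x^{\lambda_i+a},
\end{equation}
where the $c_{i,a}\in\F_q$ are not all zero.
The exponents $\lambda_i+a$ are distinct, so they are distinct modulo $p^k$ for all large $k$.
For these $k$, the image of $z^hL$ in $R_k$ is nonzero by Lemma \ref{lem:basis}.
This proves the linear independence.

For the upper bound we may assume that $\delta>0$.
Let $0<\eta<\delta$.
The hypothesis of Lemma \ref{lem:zero} holds for some $k_0$, which does not depend on the $A_i$.
Applying that lemma to \eqref{eq:expand} with $k$ large, we get
\[
v(L)<\Bigl(\frac1\eta-1\Bigr)h+p^{k_0}.
\]
Only finitely many tuples $(A_i)$ have a given value of $h$.
Hence $w(x^{\lambda_0},\ldots,x^{\lambda_n})\leq 1/\eta-1$, and we let $\eta$ tend to $\delta$.

For the lower bound, choose $i\neq j$ such that $\mu:=\lambda_i-\lambda_j$ satisfies $\delta(\mu)=\delta$.
By Lemma \ref{lem:theta}, there are integers $b_k\equiv\mu\bmod p^k$ with $|b_k|_\infty=p^k\nm{\theta_k(\mu)}$.
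Since $\mu\notin\Z$, we have $|b_k|_\infty\to\infty$.
As $x=(T+1)/T$, we can write $x^{b_k}=B_k/C_k$ with polynomials $B_k,C_k\in\F_q[T]$ of degree $|b_k|_\infty$.
By \eqref{eq:frob},
\[
v(C_kx^{\lambda_i}-B_kx^{\lambda_j})=v(C_k)+v(x^{\mu-b_k}-1)\geq p^k-|b_k|_\infty
=\Bigl(\frac{1}{\nm{\theta_k(\mu)}}-1\Bigr)|b_k|_\infty
\]
for all large $k$.
Therefore $w(x^{\lambda_0},\ldots,x^{\lambda_n})\geq 1/\delta-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
Put $\delta_n:=\min_{1\leq j\leq n}\delta(j\lambda)$.
By Lemma \ref{lem:theta}, the right-hand side of the formula equals $1/\delta_n-1$.
Theorem \ref{thm:linear} with $\lambda_i=i\lambda$ gives
\[
w_n^*(x^\lambda)\leq w_n(x^\lambda)=1/\delta_n-1 .
\]

Choose $1\leq j\leq n$ with $\delta(j\lambda)=\delta_n$.
Since $\delta(p\mu)=\delta(\mu)$ for all $\mu$, we may assume that $p\nmid j$.
Define $b_k$, $B_k$ and $C_k$ as in the previous proof, with $\mu=j\lambda$, and put $\alpha_k:=x^{b_k/j}$.
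Then $\alpha_k$ is a root of $C_kX^j-B_k$.
By Gauss's lemma, it has degree at most $n$ and height at most $q^{|b_k|_\infty}$.
By \eqref{eq:frob},
\[
0<|x^\lambda-\alpha_k|\leq q^{-p^k}\leq H(\alpha_k)^{-1/\nm{\theta_k(j\lambda)}}
\]
for all large $k$.
The first two inequalities show that every subsequence of $(\alpha_k)$ takes infinitely many values.
Hence $w_n^*(x^\lambda)\geq 1/\delta_n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
By Theorem \ref{thm:linear}, the series $x^\lambda$ is transcendental.
By Proposition \ref{prop:class}, we may therefore assume that $u=x$.
Theorem \ref{thm:exponents} gives $w_n(x^\lambda)=1/\delta_n-1$ for all $n\geq 1$, where
\[
\delta_n=\min_{1\leq j\leq n}\ \min_{\theta\in\Omega(\lambda)}\nm{j\theta}.
\]
Thus $x^\lambda$ is a $U$-number exactly when some $\delta_n$ vanishes, that is, when $\Omega(\lambda)$ contains a rational point.
It is an $S$-number exactly when $\inf_nn\delta_n>0$.
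Finally,
\[
\inf_{n\geq 1}n\delta_n=\inf\{j\nm{j\theta}\mid j\geq 1,\ \theta\in\Omega(\lambda)\}.\qedhere
\]
\end{proof}

\begin{ex}
We check the example of Section \ref{sec:intro}.
Let $\nu(N)$ be the exponent of $2$ in $N$, so that $a_{N-1}\equiv\nu(N)\bmod 2$.

Let $m\geq 1$.
If $\nu(N)=\nu(m)+1$, then $\nu(N+m)=\nu(m)$, and so $a_{N-1}\neq a_{N+m-1}$.
These $N$ form an arithmetic progression.
Hence blocks of period $m$ have bounded length, and $\Omega(\lambda)$ has no rational point by Lemma \ref{lem:periodic}.

Now let $\ell$ be a power of $2$.
If $N$ is congruent modulo $8\ell$ to an integer in $(2\ell,4\ell]$, then $\nu(N)\equiv\nu(N+\ell)\bmod 2$.
So infinitely many blocks of length $3\ell$ have period $\ell$.
This gives $\nm{(p^\ell-1)\theta_k(\lambda)}\leq p^{-2\ell}$ for infinitely many $k$.
With $j=p^\ell-1$, some $\theta\in\Omega(\lambda)$ therefore satisfies $j\nm{j\theta}\leq p^{-\ell}$.
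We are in the third case of Theorem \ref{thm:intro}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:PLC}]
For $c>0$, put
\[
X_c:=\{\theta\in\R/\Z\mid j\nm{jp^k\theta}\geq c\text{ for all }j\geq 1\text{ and }k\geq 0\}.
\]
This set is compact, is stable under multiplication by $p$, and has no rational point.
The union of the sets $X_c$ is the set of exceptions to \eqref{eq:PLC}.
If $\lambda$ is rational, then $u^\lambda$ is algebraic.
Hence, by Theorem \ref{thm:intro} and Lemma \ref{lem:theta},
\begin{equation}\label{eq:S}
u^\lambda\text{ is an $S$-number}\iff\Omega(\lambda)\subset X_c\text{ for some }c>0 .
\end{equation}

(1) If $u^\lambda$ is an $S$-number, then every point of $\Omega(\lambda)$ violates \eqref{eq:PLC}.
Conversely, assume that some $X_c$ is nonempty.
By compactness, the set $Y:=\bigcap_{k\geq 0}p^kX_c$ is nonempty and satisfies $pY=Y$.
So there are $y_0,y_1,\ldots\in[0,1)$, representing points of $Y$, such that $py_{k+1}=y_k+a_k$ with $a_k\in\{0,\ldots,p-1\}$.
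Put $\lambda:=\sum_ka_kp^k$.
Then $p^ky_k=y_0+\sum_{i<k}a_ip^i$, so that $\nm{y_k-\theta_k(\lambda)}\leq p^{-k}$.
Hence $\Omega(\lambda)\subset X_c$, and \eqref{eq:S} applies.

(2) Einsiedler and Kleinbock \cite{EK07} proved that the set of exceptions to \eqref{eq:PLC} has Hausdorff dimension zero.
For a compact subset of $\R/\Z$ which is stable under multiplication by $p$, the Hausdorff and box dimensions agree \cite[Proposition III.1]{Furstenberg67}.
Thus $X_c$ has box dimension zero.
Let $\mathcal W_\ell$ be the set of words of length $\ell$ which begin a base $p$ expansion of a point of $X_c$, where we allow both expansions when there are two.
Given $\varepsilon>0$, we can choose $\ell$ with $\#\mathcal W_\ell\leq p^{\varepsilon\ell}$.

If $\Omega(\lambda)\subset X_c$, then there is a $k_1$ such that $a_{k-1}\cdots a_{k-\ell}\in\mathcal W_\ell$ for all $k\geq k_1$.
For fixed $k_1$ and every $N\geq 1$, the set of these $\lambda$ is covered by at most $p^{k_1+\varepsilon\ell N}$ balls of radius $p^{-k_1-\ell N}$.
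So it has dimension at most $\varepsilon$.
We take the union over $k_1$, let $\varepsilon$ tend to $0$, and then take the union over $c=1,1/2,1/3,\ldots$.
By \eqref{eq:S}, this proves (2).

(3) Let $N\geq 2$.
We choose $a_0$ and the digits $a_k$ with $N\nmid k$ independently and uniformly at random.
Every other index $k$ is an odd multiple of $2^{m-1}N$ for a unique $m\geq 1$, and we define $a_k$ recursively by $a_k\equiv a_{k-m}+1\bmod p$.
Let $E_N$ be the set of all $\lambda$ obtained in this way.
The resulting probability measure on $E_N$ gives mass at most $p^{-k(1-1/N)}$ to each ball of radius $p^{-k}$.
Hence $E_N$ has dimension at least $1-1/N$.

For $\lambda\in E_N$ and $m\geq 1$, no block of length $2^mN+m$ has period $m$.
By Lemmas \ref{lem:periodic} and \ref{lem:theta}, the set $\Omega(\lambda)$ has no rational point and $\lambda$ is irrational.
So $u^\lambda$ is an $S$-number or a $T$-number.
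Now (3) follows from (2) on letting $N$ tend to infinity.

(4) Almost every $\lambda$ is irrational and has arbitrarily long blocks of zeros.
For such $\lambda$ we have $0\in\Omega(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
By Lemma \ref{lem:change}, it is enough to treat $u=x$.
Put $h:=h(P)$.
As in \eqref{eq:expand}, the series $z^{h-1}P(x^{\lambda_1},\ldots,x^{\lambda_m})$ is a nontrivial $\F_q$-linear combination of the powers $x^s$ with
\[
s=a+j_1\lambda_1+\cdots+j_m\lambda_m,\qquad 0\leq a<h,\quad 0\leq j_i\leq n .
\]
By Lemma \ref{lem:subspace}, any two of these exponents are at $p$-adic distance at least $c(n^mh)^{-1-\varepsilon}$, where we may assume that $c\leq 1$.
Let $k$ be the least integer with $p^k>c^{-1}(n^mh)^{1+\varepsilon}$.
Then the exponents are distinct modulo $p^k$, and Lemma \ref{lem:basis} gives
\[
v\bigl(P(x^{\lambda_1},\ldots,x^{\lambda_m})\bigr)<p^k\leq pc^{-1}(n^mh)^{1+\varepsilon}.\qedhere
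\]
\end{proof}

\appendix
\section{Changing the one-unit}\label{sec:app}

Let $u\neq 1$ be an algebraic one-unit, and put $e:=v(u-1)\geq 1$.
We compare $u^\lambda$ with $x^\lambda$ by means of resultants.
The argument follows the usual proof that algebraically dependent numbers lie in the same class (see \cite[Proposition A.4]{Ooto19}), with the variable $T$ eliminated instead of $X$.

\begin{lem}\label{lem:change}
There is an integer $C\geq 1$, depending only on $u$, with the following property.
Let $\lambda_1,\ldots,\lambda_m\in\Z_p$, and put $\boldsymbol\xi:=(x^{\lambda_i})_i$ and $\boldsymbol\zeta:=(u^{\lambda_i})_i$.
For every nonzero $P\in(\F_q[T])[X_1,\ldots,X_m]$, there are nonzero $P_1,P_2$ in the same ring such that $\deg P_i\leq C\deg P$, $h(P_i)\leq Ch(P)$, and
\[
v(P(\boldsymbol\zeta))\leq e\,v(P_1(\boldsymbol\xi))+Ch(P),\qquad
e\,v(P(\boldsymbol\xi))\leq v(P_2(\boldsymbol\zeta))+Ch(P).
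\]
\end{lem}

\begin{proof}
We show the dependence on $T$ by writing $P=P(T,\mathbf X)$.
Put $S:=1/(u-1)$.
The substitution $T\mapsto S$ is a continuous endomorphism of $\LS$.
It multiplies valuations by $e$ and sends $x^\lambda$ to $u^\lambda$.
Hence
\begin{equation}\label{eq:subst}
v(G(S,\boldsymbol\zeta))=e\,v(G(T,\boldsymbol\xi))
\end{equation}
for every polynomial $G$ over $\F_q$.

Let $\Phi\in\F_q[Y,Z]$ be irreducible with $\Phi(T,S)=0$.
It involves both variables, because $T$ and $S$ are transcendental over $\F_q$.
If $\deg_TP=0$, we take $P_1=P_2=P$ and use \eqref{eq:subst}.
Otherwise, put
\[
P_1(Z,\mathbf X):=\Res_Y\bigl(\Phi(Y,Z),P(Y,\mathbf X)\bigr).
\]
This polynomial is nonzero, since $\Phi$ involves $Z$ and so does not divide $P(Y,\mathbf X)$.
The Sylvester determinant gives
\[
\deg_{\mathbf X}P_1\leq\deg_Y\Phi\cdot\deg P,\qquad\deg_ZP_1\leq\deg_Z\Phi\cdot\deg_TP .
\]
It also gives $P_1=A\Phi+BP(Y,\mathbf X)$ with $A,B\in\F_q[Y,Z,\mathbf X]$, where $\deg_YB<\deg_Y\Phi$ and $\deg_ZB\leq\deg_Z\Phi\cdot\deg_TP$.
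Therefore
\[
P_1(S,\boldsymbol\zeta)=B(T,S,\boldsymbol\zeta)\,P(T,\boldsymbol\zeta).
\]
The coordinates of $\boldsymbol\zeta$ have valuation $0$, so $v(B(T,S,\boldsymbol\zeta))\geq-Ch(P)$ for a suitable $C$.
Together with \eqref{eq:subst}, this proves the first inequality.
The second follows in the same way from $P_2(Y,\mathbf X):=\Res_Z(\Phi(Y,Z),P(Z,\mathbf X))$.
\end{proof}

\begin{prop}\label{prop:class}
If $x^\lambda$ is transcendental, then so is $u^\lambda$, and the two series lie in the same Mahler class.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:change} with $m=1$.
The first inequality shows that $P(u^\lambda)\neq 0$ for every nonzero $P$.
The two inequalities then give
\[
w_n(u^\lambda)\leq eC\,w_{Cn}(x^\lambda)+C,\qquad w_n(x^\lambda)\leq C\,w_{Cn}(u^\lambda)+C
\]
for all $n\geq 1$.
So all $w_n$ are finite for one series if and only if they are for the other, and the same holds for the boundedness of $w_n/n$.
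\end{proof}

\end{document}
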